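# Sharp laws for the phase separation of vortex arrays in a rapidly rotating binary Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a harmonically trapped quasi-two-dimensional binary Bose–Einstein condensate (BEC) with a quartic trap of strength $\kappa$ on the first component, as the rotational frequency $\Omega$ approaches the trap frequency. For inter-species repulsion we prove that every stable state separates into a core and a ring, however weak the repulsion and the quartic trap are. The hole in the ring is circular. Its squared radius and its winding number both equal $n+O(n^{2/3})$, where $n\ln(\kappa n/e)=3\ln(\Omega/\sqrt{1-\Omega^2})$. For inter-species attraction, the fraction of the second component that stays bound in the ground state tends to $\min(1,|g_{12}|/g_2)$ as $\kappa\to0$. The rest forms a dilute halo filled with vortices. The proofs treat the full coupled Gross–Pitaevskii equations and assume no symmetry.

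**Keywords:** Rotating Bose–Einstein condensate; Gross–Pitaevskii equation; Phase separation; Giant vortex

## 1. Introduction

A rotating BEC carries its angular momentum in quantized vortices, which form large arrays as the rotational frequency nears the trap frequency [1]. In a binary BEC these arrays are easier to observe when the components occupy different regions. A uniform repulsive mixture separates only if $g_{12}^2>g_1g_2$, where $g_1,g_2$ are the intra-species couplings and $g_{12}$ is the inter-species coupling.

Adhikari [2] found numerically that rapid rotation separates a miscible mixture into a core and a ring if one component also feels a weak quartic trap. For inter-species attraction he found a partial separation. These calculations cover a few sets of couplings, with $\kappa=0.05$ and $\Omega\le0.97$. Related simulations of dipolar mixtures appear in [3]. They leave open for which couplings the separation occurs, how large the hole is, and how much of the second component an attractive core retains.

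Rigorous work on rotating mixtures treats slow rotation [4], immiscible components [5], and periodic lattices [6]. For one component in a harmonic trap, the density profile [7,8] and the triangular crystal [9] are now established as $\Omega\to1$. These results do not cover a localized component inside an expanding one.

In this paper we treat that situation. Set $\varepsilon=\sqrt{1-\Omega^2}/\Omega$ and $L=\ln(1/\varepsilon)$, and define $n>e/\kappa$ by

$$n\ln(\kappa n/e)=3L. \tag{1}$$

For every $g_{12}>0$, the second component develops a hole whose squared radius and winding number are $n+O(n^{2/3})$ (Theorem 1). The couplings enter only the error term. This holds for all local energy minima, which matters because imaginary-time propagation need not find the global one. For $g_{12}<0$ and a weak quartic trap, we determine the bound fraction and show that $|g_{12}|=g_2$ is the threshold for separation (Theorem 2).

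Two earlier results are close to Eq. (1). Aftalion and Mason [10] obtained a logarithmically growing hole for one component around a prescribed Gaussian barrier, within a lowest-Landau-level approximation. Raikov and Warzel [11] counted the eigenvalues split from a Landau level by a prescribed, rapidly decaying potential. Their linear law gives the leading term $3L/\ln L$ of $n$. Here the problem is nonlinear and the barrier is itself an unknown condensate, which may contain vortices and need not be radial. We must therefore bound its tail from below on every short arc.

The ratio $|g_{12}|/g_2$ is what a Thomas–Fermi estimate suggests. To prove it we use a weighted estimate related to the bound of Fournais and Helffer [12] for superconductors near the second critical field.

Section 2 sets up the model. Section 3 contains the theorems and proofs, first for repulsion and then for attraction. Section 4 discusses their scope.

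## 2. Mean-field model for a rapidly rotating binary BEC

In oscillator units, the rotating-frame energy of [2] is

$$E=\sum_{j=1}^2\Big\langle\psi_j,\Big(-\frac{\nabla^2}2+\frac{\rho^2}2-\Omega l_z\Big)\psi_j\Big\rangle+\int\Big[\frac\kappa2\rho^4|\psi_1|^2+\frac{g_1}2|\psi_1|^4+\frac{g_2}2|\psi_2|^4+g_{12}|\psi_1\psi_2|^2\Big],$$

with $\rho^2=x^2+y^2$ and $\|\psi_j\|_2=1$. We assume $g_1,g_2,\kappa>0$, $g_{12}>-\sqrt{g_1g_2}$ and $\Omega<1$.

Put $z=re^{i\vartheta}=\sqrt\Omega\,(x+iy)$, $\psi_1=\sqrt\Omega\,u(z)$, $\psi_2=\sqrt\Omega\,v(z)$ and $\kappa_\varepsilon=\kappa/\Omega^3$. Then $E/\Omega-2$ equals

$$\mathcal E_\varepsilon=\int\Big[|au|^2+|av|^2+\frac{\varepsilon^2r^2}2(|u|^2+|v|^2)+\frac{\kappa_\varepsilon r^4}2|u|^2+\frac{g_1}2|u|^4+\frac{g_2}2|v|^4+g_{12}|uv|^2\Big], \tag{2}$$

where $a=\sqrt2(\partial_{\bar z}+z/2)$ and $[a,a^*]=2$. With $K=a^*a$, the stationary equations are

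$$Ku+\big(\tfrac12\varepsilon^2r^2+\tfrac12\kappa_\varepsilon r^4+V\big)u=\mu u,\qquad V=g_1|u|^2+g_{12}|v|^2, \tag{3}$$

$$Kv+\big(\tfrac12\varepsilon^2r^2+g_2|v|^2+W\big)v=\nu v,\qquad W=g_{12}|u|^2. \tag{4}$$

For $\varepsilon>0$ the traps are confining. Hence ground states exist, and finite-energy solutions are Schwartz functions.

A *stable state* is a normalized solution at which the constrained second variation of the energy is nonnegative. Every local minimum is stable. Averaging the second variations in the directions $(0,\varphi)$ and $(0,i\varphi)$ gives

$$\nu\le\int\big(\tfrac12\varepsilon^2r^2+2g_2|v|^2+W\big)|\varphi|^2\quad\text{if } a\varphi=0,\ \|\varphi\|_2=1,\ \varphi\perp v. \tag{5}$$

The analogous inequality holds for $\mu$.

The lowest Landau level $\ker a$ has the orthonormal basis $e_m=z^me^{-r^2/2}/\sqrt{\pi m!}$, and $\sum_m|e_m|^2=1/\pi$. Its projector $\Pi$ has a kernel of modulus $e^{-|z-\zeta|^2/2}/\pi$.

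To control the higher levels, define

$$Tf(z)=\frac1{\sqrt2\,\pi}\int\frac{e^{z\bar\zeta-|z|^2/2-|\zeta|^2/2}}{\bar\zeta-\bar z}\,f(\zeta)\,d^2\zeta .$$

The Cauchy–Pompeiu formula gives $Ta^*=1$, and integration over circles centered at $z$ gives $T\Pi=0$. Hence $a^*T=T^*a=1-\Pi$. With $k=e^{-r^2/2}/(\sqrt2\pi r)$, it follows that

$$|a\psi|\le k*|K\psi|,\qquad|\psi-\Pi\psi|\le k*|a\psi|. \tag{6}$$

Since $k\in L^1\cap L^{4/3}$, Young's inequality yields

$$\|\psi-\Pi\psi\|_2+\|\psi-\Pi\psi\|_4\le C\|a\psi\|_2. \tag{7}$$

We also use the classical minimum-modulus estimate (see [13]). Let $\mathcal K$ be a compact subset of an open disc or rectangle $\mathcal D$. Suppose that $f$ is holomorphic on $\mathcal D$, with $|f|\le e^X$ and $\max_{\mathcal K}|f|\ge e^{-X}$ for some $X\ge1$. Then there are zeros $z_1,\dots,z_J$ of $f$ such that

$$J\le CX,\qquad|f(z)|\ge e^{-CX}\prod_{j\le J}|z-z_j|\quad\text{on }\mathcal K, \tag{8}$$

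where $C$ depends only on $\mathcal K$ and $\mathcal D$. This follows from Jensen's formula, division by a Blaschke product, and Harnack's inequality.

## 3. Analytical results

Throughout, $(u,v)$ is a stable state and $\varepsilon$ is small. Unless stated otherwise, the constants $C,c>0$ depend only on $g_1,g_2,g_{12},\kappa$, and $A$ denotes such a constant chosen sufficiently large. We write

$$S(r)=\sqrt{\kappa_\varepsilon}\,r^3/3,\qquad\ell=\sqrt{\ln L}.$$

Call an annulus *vortex-filled* if the following two properties hold.

- **(V1)** For every point $y$ of the annulus, $\int|v(z)|^2e^{-|z-y|^2/2}d^2z\ge c\varepsilon$.
- **(V2)** Every circle of radius $R\ge\ell$ lying in the annulus encloses $R^2+O(R\ell)$ zeros of $\Pi v$, counted with multiplicity. If also $R\le L^2$, then on some concentric circle of radius in $[R,R+1]$ the function $v$ has no zero and has winding number $R^2+O(R\ell)$.

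Such an annulus has no empty patches and carries Feynman's vortex density $1/\pi$. The circles in (V2) may surround the origin.

### 3.1. Estimates for either sign of the inter-species interaction

The span of $e_0,\dots,e_N$ contains $N$ orthonormal functions orthogonal to $v$. Their squared moduli sum to at most $\sum_{m\le N}|e_m|^2$. Summing (5) over them, and arguing likewise for $u$, gives

$$\nu\le C(\varepsilon^2N+1/N),\qquad\mu\le C(\kappa_\varepsilon N^2+\varepsilon^2N+1/N) \tag{9}$$

for all $N\ge1$, with $C$ independent of $\kappa$. In particular, $\nu\le C\varepsilon$ and $\mu\le C$.

Equations (3) and (4) give $\mu+\nu\ge c(\|u\|_4^4+\|v\|_4^4)$. Thus $|\mu|$, $|\nu|$ and both $L^4$ norms are bounded. Kato's inequality gives $-\nabla^2|u|\le C(1+|v|^2)|u|$, and the same with $u$ and $v$ exchanged. The local bound for subsolutions [14, Theorem 8.17] then yields

$$|\psi(z)|\le C\|\psi\|_{L^2(B(z,1))}\le C,\qquad\psi=u,v. \tag{10}$$

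**Lemma 1.** *We have $|u|^2\le Ce^{-2S+Cr^2}$.*

*Proof.* Let primes denote derivatives in $t=\ln r$, and let $\|\cdot\|$ be the norm of $L^2(d\vartheta)$. Equation (3) becomes

$$u''=(\mathcal A+b)u,\qquad\mathcal A=(l_z-r^2)^2+9S^2+\varepsilon^2r^4,\qquad b=2r^2(V-\mu-1).$$

Set $p=3S-r^2$. Fix $r_0\ge1$ so that, for $r\ge r_0$,

$$r^2\le S/2,\qquad9S^2-2r^2(\|V\|_\infty+|\mu|+1)\ge p^2.$$

Put $H=\|u\|^2$ and $D=-H'/2$. For $r\ge r_0$,

$$-D'=\|u'\|^2+\langle u,(\mathcal A+b)u\rangle\ge\|u'\|^2+\|(l_z-r^2)u\|^2+p^2H\ge-pH'. \tag{11}$$

Since $p$ is increasing, integration to infinity gives $D\ge pH$. Therefore

$$H'\le-2pH,\qquad H\le Ce^{-2S+r^2}. \tag{12}$$

Now apply (10). ∎

**Lemma 2.** *There is an absolute constant $C_0\ge1$ with the following property. Let $\chi>0$ be bounded and Lipschitz, with $|\nabla\chi|\le\delta\chi$ and $\delta\le\delta_0:=1/(2C_0)$. Then*

$$\int\chi\Big[\frac{\varepsilon^2r^2}4+W+(1-C_0\delta)g_2|v|^2\Big]|v|^2\le(2\nu_++\varepsilon^2)\int\chi|v|^2+\mathcal R, \tag{13}$$

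*where $\nu_+=\max(\nu,0)$ and*

$$\mathcal R=\int|\nabla\chi|\,|v|\,(k*|Wv|)\le C_0\delta\Big(\int\chi W^2\Big)^{1/2}\Big(\int\chi|v|^4\Big)^{1/2}.$$

*Proof.* Multiply (4) by $\chi\bar v$, integrate, and discard $\int\chi|av|^2$. By (6),

$$\int\chi\big(\tfrac12\varepsilon^2r^2+g_2|v|^2+W-\nu\big)|v|^2\le\int|\nabla\chi|\,|v|\,(k*|Kv|).$$

Bound $|Kv|$ term by term using (4). In the resulting double integrals use $\chi(z)\le e^{|z-\zeta|}\chi(\zeta)$ and

$$|v(z)||v(\zeta)|^j\le|v(z)|^{j+1}+|v(\zeta)|^{j+1},\qquad j=1,3.$$

For the trap term use also $|\zeta|^2\le2|z|^2+2|z-\zeta|^2$. Since $(1+r^2)e^rk$ is integrable, the right side is at most

$$C_0\delta\int\chi\big(\tfrac12\varepsilon^2(r^2+1)+g_2|v|^2+|\nu|\big)|v|^2+\mathcal R.$$

Rearranging gives (13). The bound on $\mathcal R$ follows from Hölder's inequality and the same comparison of weights. ∎

Take $\chi=e^{-\delta_0|z-y|}$ and $X^2=\int\chi|v|^4$. Lemmas 1 and 2 give $X^2\le C(\varepsilon+e^{-c|y|})X$. By (10),

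$$|v|^2\le C(\varepsilon+e^{-cr}). \tag{14}$$

### 3.2. Inter-species repulsion

**Theorem 1.** *Let $g_{12}>0$. For all sufficiently small $\varepsilon$, every stable state has the following properties.*

*(a) $|u|^2\le Ce^{-cr^3}$, $|v|^2\le C\varepsilon L$, and $\int|uv|^2\le C\varepsilon^2L$.*

*(b) $|v|^2\le\varepsilon e^{-n^{1/3}}$ for $r^2\le n-Cn^{2/3}$.*

*(c) The annulus $n+2n^{2/3}\le r^2\le c/\varepsilon$ is vortex-filled. In particular, $v$ has winding number $n+O(n^{2/3})$ on a centered circle of squared radius $n+O(n^{2/3})$.*

*Proof of (a).* The first bound follows from Lemma 1. Apply (13) with $\chi=e^{-\delta_0(r-R)_+}$ and $R\ge A\sqrt L$. Since $\nabla\chi=0$ for $r<R$, we have $\mathcal R\le Ce^{-cR^2}\le C\varepsilon^2$. Since $W\ge0$, Cauchy–Schwarz gives

$$\int_{r<R}(W|v|^2+|v|^4)\le C\varepsilon^2R^2.$$

The choice $R=A\sqrt L$, with Lemma 1 outside this disc, bounds the overlap. The choice $R=AL$, with (10) and (14), gives $|v|^2\le C\varepsilon L$. ∎

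We now have $0\le\nu\le C\varepsilon$ and $\|Wv\|_2\le C\varepsilon\sqrt L$. By (6), $|v-\Pi v|\le k*k*|Kv|$, and $k*k\in L^2$. Hence

$$|v-\Pi v|\le C\varepsilon L\qquad\text{for }r^2\le1/\varepsilon. \tag{15}$$

Part (b) needs a matching lower bound in Lemma 1. We obtain it from Almgren's frequency function [15] and an Agmon estimate [16] whose weight depends on angular momentum.

**Lemma 3.** *Let $g_{12}>0$, $r\ge C$ and $S(r)\le L$. On every arc $I$ of angular length $r^{-4}$,*

$$\int_I|u(re^{i\vartheta})|^2d\vartheta\ge e^{-2S-Cr^2\ln r}.$$

*Proof.* We keep the notation of Lemma 1.

*Step 1: the full circle.* First, $H(r_0)\ge c$. Otherwise Lemma 1 and local elliptic estimates would give a normalized limit of first components. This limit would solve a linear elliptic equation with locally bounded coefficients and, by (12), vanish for $r>r_0$. That contradicts unique continuation. Unique continuation also gives $H>0$ for $r\ge r_0$, and elliptic estimates give $D(r_0)\le C$.

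Put $G=\|u'\|^2-\langle u,\mathcal Au\rangle$, so that

$$-G'=\langle u,\mathcal A'u\rangle-2\operatorname{Re}\langle u',bu\rangle.$$

We have

$$\mathcal A'\le\frac{(l_z-r^2)^2}r+54S^2+Cr^5,\qquad2|\langle u',bu\rangle|\le\frac{\|u'\|^2}r+Cr^5H.$$

Using (11) and then (12),

$$-G'\le-D'/r+(54S^2+Cr^5)H\le-D'/r-[(9S+Ar^2)H]'.$$

Integration to infinity gives $G\le D/r+(9S+Ar^2)H$.

The frequency $\mathcal N=D/H$ satisfies $\mathcal N^2\le\|u'\|^2/H$. Therefore

$$\mathcal N'=\frac{G-2\|u'\|^2-\langle u,bu\rangle}H+2\mathcal N^2\le\frac{\mathcal N}r+9S+Cr^2.$$

Since $S'=3S$, the integrating factor $e^{1/r}$ gives $\mathcal N\le3S+Cr^2$. As $(\ln H)'=-2\mathcal N$,

$$H\ge e^{-2S-Cr^2}. \tag{16}$$

*Step 2: angular regularity.* Let $\eta$ be a smooth radial cutoff, zero for $r\le r_0$ and one for $r\ge2r_0$. The angular Fourier coefficients satisfy $(\eta u_m)''=Q_m\eta u_m+f_m$, where

$$Q_m\ge(m-r^2)^2+p^2,\qquad f=2r^2\eta Vu+2\eta'u'+\eta''u.$$

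Define

$$\Phi_m=S-r^2+\tfrac1{100}\min(|m|,S,L).$$

Where the minimum is constant, $\Phi_m'=p-r^2$. Elsewhere $S<|m|$, and

$$(\Phi_m')^2\le(p-r^2)^2+S^2/4\le(p-r^2)^2+(m-r^2)^2.$$

In both cases $Q_m-(\Phi_m')^2\ge1$.

The function $y_m=e^{\Phi_m}\eta u_m$ decays rapidly by (12). Multiplying the equation by $e^{2\Phi_m}\eta\bar u_m$ and integrating gives

$$\sup|y_m|^2\le\int(|y_m'|^2+|y_m|^2)\,dt\le\int e^{2\Phi_m}|f_m|^2dt.$$

Lemma 1 and part (a) imply $Ve^{\min(S,L)/100}\le C$. By (12), the right sides therefore sum to at most $C+C\int r^4e^{-r^2}dt\le C$.

*Step 3: short arcs.* Fix $r$ as in the statement and set $h(\vartheta)=e^{S-r^2}u(re^{i\vartheta})$. Steps 1 and 2 give

$$\|h\|\ge e^{-Cr^2},\qquad\sum_me^{\min(|m|,S)/50}|h_m|^2\le C.$$

Thus $h_*=\sum_{|m|\le S}h_me^{im\vartheta}$ is bounded by $C$ in the strip $|\operatorname{Im}\vartheta|<1/200$, and $\|h-h_*\|\le Ce^{-S/100}$.

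Apply (8) to $h_*$ with $\mathcal K=[-2\pi,2\pi]$ and $X=Cr^2$. The mean of each $\ln|\vartheta-z_j|$ over $I$ is at least $\ln(|I|/2e)$. Hence the mean of $\ln|h_*|$ is at least $-Cr^2\ln r$, and Jensen's inequality gives $\|h_*\|_{L^2(I)}\ge e^{-Cr^2\ln r}$. For large $r$ this dominates $\|h-h_*\|$. ∎

*Proof of Theorem 1(b).* Write

$$\Pi v=\sqrt\varepsilon\,F(z)e^{-r^2/2},\qquad F=\sum_{m\ge0}c_m\frac{z^m}{\sqrt{m!}}.$$

Part (a) gives $|F|^2e^{-r^2}\le CL$. Cauchy's estimate at $r^2=m$ then gives $|c_m|^2\le CL\sqrt{m+1}$.

Let $s=(n/\sqrt\kappa)^{1/3}$, so that $S(s)=n/3+o(1)$. By (a) and (15), there is a radius $s_1\in[s,s+1]$ at which

$$\int|uF|^2d\vartheta\le\varepsilon e^{Cn^{2/3}}.$$

Let $P$ be the Taylor polynomial of $F$ of degree $\lfloor2n\rfloor$. On this circle,

$$|F-P|\le n^C(Cn^{-1/3})^n=\varepsilon^{1-o(1)},$$

so $P$ satisfies the same integral bound.

By Bernstein's inequality, $|P|\ge\frac12\max|P|$ on an arc of angular length $1/(2n)\ge s_1^{-4}$. Lemma 3 gives

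$$\max_{|z|=s_1}|P|^2\le\exp\big(-L+\tfrac23n+Cn^{2/3}\ln n\big).$$

Consequently, for $m\le n$,

$$|c_m|^2\le e^{\beta_m+Cn^{2/3}\ln n},\qquad\beta_m=\ln(m!\,s^{-2m})+\tfrac23n-L.$$

Stirling's formula and (1) give

$$\beta_{\lfloor n\rfloor}=\tfrac n3\ln(\kappa n/e)-L+O(\ln n)=O(\ln n).$$

The sequence $\beta_m$ is convex, and $\beta_0\le-n$. Also $\beta_m-\beta_{m-1}\ge\frac14\ln n$ for $m\ge n/2$. Hence

$$|c_m|^2\le e^{-n^{2/3}}\qquad\text{for }m\le n-An^{2/3}.$$

Finally, $|F|e^{-r^2/2}\le\sum_m|c_m|\sqrt{\pi_m}$, where $\pi_m=e^{-r^2}r^{2m}/m!$. For $m\ge r^2$ we have $\pi_m\le e^{-(m-r^2)^2/(2m)}$. Thus, for $r^2\le n-2An^{2/3}$,

$$|F|e^{-r^2/2}\le ne^{-n^{2/3}/2}+n^Ce^{-A^2n^{1/3}/4}.$$

Together with (15), this proves (b). ∎

*Proof of Theorem 1(c).*

*Step 1: $\nu\ge c\varepsilon$.* Apply (13) with $\chi=e^{-\delta_0(AL-r)_+}$. Since $\int\chi W^2\le C\varepsilon^2$,

$$\int_{r>AL}(\varepsilon^2r^2|v|^2+|v|^4)\le C(\nu_++\varepsilon^2).$$

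By (a), a fixed positive mass of $v$ lies in $r>AL$. If half of it lies in $r^2\ge1/\varepsilon$, the first term is at least $c\varepsilon$. Otherwise the second term is at least $c\varepsilon$, by Cauchy–Schwarz.

*Step 2: (V1).* Let $\overline W=Ce^{-2S+Cr^2}$ be the radial majorant of $W$ from Lemma 1. The maximum of $r^{2m}\overline W$ occurs at $r\le Cm^{1/3}$, so

$$\int\overline W|e_m|^2\le\exp\big(-\tfrac m3\ln(\kappa m/e)+Cm^{2/3}\big),\qquad m\ge1.$$

By (1), this is $o(\varepsilon)$ uniformly for $m\ge n+n^{2/3}$.

For $y$ in the annulus, consider the coherent states $\varphi_y$ and $\varphi_{y+y/|y|}$, where

$$\varphi_y(z)=\pi^{-1/2}e^{\bar yz-|y|^2/2-r^2/2}.$$

Their overlap has modulus $e^{-1/2}$. Delete from both the modes $m<n+n^{2/3}$. By the Poisson tail bound, this changes them by at most $e^{-cn^{1/3}}$ in $L^2$.

Some normalized combination of the truncated states is orthogonal to $v$, and its coefficients are bounded. Both $r^2$ and $\overline W$ have diagonal matrices in the basis $e_m$. Thus (5) and (a) give

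$$c\varepsilon\le\nu\le C\varepsilon^2(|y|^2+1)+o(\varepsilon)+C\int|v|^2e^{-|z-y|^2/2}.$$

This proves (V1) when $\varepsilon|y|^2$ is below a small constant.

*Step 3: (V2).* Put $\Gamma=\ln|F|-r^2/2$. Near the annulus, $\Gamma\le C\ell^2$. By (V1), (a) and (15), each disc $B(y,2\ell)$ centered in the annulus contains a point $y_*$ with $\Gamma(y_*)\ge-C$.

The function $\Gamma+|z-y_*|^2/2$ is subharmonic. So the mean of $\Gamma$ over $B(y_*,4\ell)$ is at least $-C\ell^2$, and

$$\int_{B(y,2\ell)}|\Gamma|\le C\ell^4. \tag{17}$$

For any smooth compactly supported $\omega$, the zeros $z_j$ of $F$ satisfy

$$\sum_j\omega(z_j)-\frac1\pi\int\omega=\frac1{2\pi}\int\Gamma\,\nabla^2\omega.$$

Approximate the indicator of the given disc from above and below, with transition width $\ell/2$ and $|\nabla^2\omega|\le C\ell^{-2}$. By (17), the right side is $O(R\ell)$. This proves the count, also for concentric radii within $2$ of $R$.

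If $R\le L^2$, the collar of the circle therefore contains $O(L^2\ell)$ zeros. Some radius in $[R,R+1]$ gives a circle at distance at least $L^{-3}$ from all zeros.

For $y$ on the original circle, apply (8) to $F(y+\ell\zeta)e^{-\ell\bar y\zeta-|y|^2/2}$, with $\mathcal D=B(0,4)$, $\mathcal K=\overline{B(0,2)}$ and $X=C\ell^2$. This gives $\Gamma\ge-C(\ln L)^2$ on the selected circle. By (15), $|v-\Pi v|<|\Pi v|$ there. Hence $v$ and $F$ have the same winding number. ∎

### 3.3. Inter-species attraction

Let $-\sqrt{g_1g_2}<g_{12}<0$, and set $\gamma=|g_{12}|$ and $\theta=\gamma/g_2$.

**Theorem 2.** *Every sequence of ground states with $\Omega\to1$ has a subsequence converging locally in $C^1$ to a pair $(u_0,v_0)$ with $\|u_0\|_2=1$. For any such limit, let $M=\|v_0\|_2^2$ be the bound fraction of the second component.*

*(a) For every $\kappa>0$,*

$$\min(1,\theta/2)\le M\le C(g_1,g_2,\kappa)\,\theta.$$

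*If $M<1$, the mass of $v$ in $r>AL$ tends to $1-M$, and the annulus $AL\le r\le c\varepsilon^{-1/2}$ is vortex-filled. The constants in this last statement may depend on $1-M$.*

*(b) If $\theta\le1$, then for small $\kappa$,*

$$|M-\theta|\le\int\big||v_0|^2-\theta|u_0|^2\big|\le C\kappa^{1/12}\ln(1/\kappa),$$

*where $C$ depends only on the couplings.*

*(c) If $\theta>1$, then $M=1$ exactly for all sufficiently small $\kappa$.*

*Proof. The limit.* Convergence follows from (10) and elliptic estimates, and Lemma 1 gives $\|u_0\|_2=1$. We claim that the limit minimizes $\mathcal E_0$ under the constraints $\|u\|_2=1$ and $\|v\|_2\le1$.

Take a smooth compactly supported competitor, and normalize its second component by adding a multiple of $e_m$. Since $ae_m=0$ and $\|e_m\|_4\to0$, this changes $\mathcal E_0$ by $o(1)$ as $m\to\infty$. Let first $\varepsilon\to0$ and then $m\to\infty$. Fatou's lemma for the nonnegative integrand of (2) proves the claim.

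The limit solves (3) and (4) with $\varepsilon=0$ and $\nu\le0$. Since $Kv_0\in L^2$, Lemma 2 applies to it. With $X^2=\int\chi|v_0|^4$ and $Y^2=\int\chi|u_0|^4$, it gives

$$X\le\frac{1+C_0\delta}{1-C_0\delta}\,\theta Y. \tag{18}$$

*Part (a).* If $M<1$, the constraint on $v_0$ is inactive. The first variation allows us to take $\nu=0$, and the second variation gives

$$\int(2g_2|v_0|^2-\gamma|u_0|^2)|e_m|^2\ge0.$$

Summing over $m$ yields $M\ge\theta/2$.

For the upper bound, take $\chi=e^{\delta_0\min(r,R)}$ in (18) and let $R\to\infty$. Cauchy–Schwarz and Lemma 1 give $M\le C\theta$. The constants are uniform for $\gamma\le\frac12\sqrt{g_1g_2}$. For larger $\gamma$ the bound follows from $M\le1$.

By (14) and dominated convergence, $\int_{r<AL}|v|^2\to M$. If $M<1$, Step 1 in the proof of Theorem 1(c) therefore gives $\nu\ge c\varepsilon$ along the sequence. Step 2 applies without deleting modes, because $W\le0$.

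For $r\ge AL/2$, (14) and (6) give $|v|^2\le C\varepsilon$ and (15). The region $r<AL/2$ contributes only $O(e^{-cL^2})$ to the integral in (V1). So Step 3 applies as well, which proves (a).

*Estimates for small $\kappa$.* From now on we drop the subscript $0$, and constants are independent of $\kappa$. Put $\Lambda=\kappa^{-1/6}$. Taking $N=\lceil\Lambda^2\rceil$ in (9) gives $\mu\le C\Lambda^{-2}$.

Choose $\chi=e^{2\min(r,R)/\Lambda}$. Completing a square gives $\operatorname{Re}\langle\chi u,Ku\rangle\ge-\Lambda^{-2}\int\chi|u|^2$. Hence (3) implies

$$\Lambda^{-2}\int\chi\big[\tfrac12(r/\Lambda)^4-C\big]|u|^2+g_1Y^2-\gamma XY\le0.$$

Since $g_1>\gamma\theta$, (18) shows that $g_1Y^2-\gamma XY\ge cY^2$ for large $\Lambda$. Also $\chi[\frac12(r/\Lambda)^4-C]\ge\chi-C_1$ for a constant $C_1$. Letting $R\to\infty$, we find

$$\int e^{2r/\Lambda}\big(|u|^2+\Lambda^2|u|^4+\Lambda^2|v|^4\big)\le C. \tag{19}$$

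In particular, $\mu\ge-\gamma\int|uv|^2\ge-C\Lambda^{-2}$.

Insert (3) into $\|au\|_2^2=\langle u-\Pi u,Ku\rangle$. By (7) and (19),

$$\|au\|_2\le C\big(\|(\mu-\tfrac12\kappa r^4)u\|_2+\|Vu\|_{4/3}\big)\le C\Lambda^{-3/2}. \tag{20}$$

Set $\sigma=|v|^2-\theta|u|^2$. Splitting the plane at $r=\alpha\Lambda$, and using Cauchy–Schwarz and (19), gives

$$\|\sigma\|_1\le C\alpha\Lambda\|\sigma\|_2+C\sqrt\alpha\,e^{-\alpha},\qquad\alpha\ge1. \tag{21}$$

Finally, with $u$ fixed, $v$ minimizes

$$\mathcal J(f)=\|af\|_2^2+\frac{g_2}2\big\||f|^2-\theta|u|^2\big\|_2^2\qquad\text{over }\|f\|_2\le1.$$

*Part (b).* If $\theta\le1$, then $f=\sqrt\theta\,u$ is admissible. By (20), $\|\sigma\|_2\le C\Lambda^{-3/2}$. Taking $\alpha=\ln\Lambda$ in (21) proves (b).

*Part (c).* Suppose that $\theta>1$ and that $M<1$ for arbitrarily large $\Lambda$. Then $\|\sigma\|_1\ge\theta-1$, so (21) with a large fixed $\alpha$ gives

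$$\|\sigma\|_2^2\ge c\Lambda^{-2}. \tag{22}$$

Since $\nu=0$, the argument for (20) also applies to $v$. Together with (4), it gives

$$g_2\Big|\int\sigma|v|^2\Big|=\|av\|_2^2\le C\Lambda^{-3}. \tag{23}$$

We lower $\mathcal J$ by replacing $v$ with $\sqrt\theta\,u$ on thin stripes. Fix a small $\tau>0$. Let $\xi:\mathbb R\to[0,1]$ be smooth and $1$-periodic. In each period, let it equal one on an interval of length $\tau$ and vanish outside an interval of length $\tau+\tau^2$. For $s\in[0,1]$, set

$$\xi_s=\xi(s+\operatorname{Re}z/\Lambda),\qquad m_s=\theta\int\xi_s|u|^2.$$

Cauchy–Schwarz and (19) give $m_s\le C\sqrt\tau$, while $\int_0^1m_s\,ds\le2\theta\tau$. Define

$$v_s=(1-\xi_s)\sqrt{1-m_s}\,v+\xi_s\sqrt\theta\,u.$$

By convexity, $\|v_s\|_2\le1$.

The mismatch $\sigma_s=|v_s|^2-\theta|u|^2$ vanishes where $\xi_s=1$. It equals $\sigma-m_s|v|^2$ where $\xi_s=0$. Therefore

$$\|\sigma_s\|_2^2\le\int_{\xi_s=0}\sigma^2+2m_s\Big|\int_{\xi_s=0}\sigma|v|^2\Big|+m_s^2\|v\|_4^4+C\int_{0<\xi_s<1}(|u|^4+|v|^4).$$

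By (23), the modulus in the second term is at most $C\Lambda^{-3}+\int_{\xi_s>0}|\sigma||v|^2$. Averaging over $s$ and using (19), we find an $s$ with

$$\|\sigma_s\|_2^2\le(1-\tau)\|\sigma\|_2^2+C\tau^{3/2}\Lambda^{-2}+C\Lambda^{-3}.$$

By (20) and (23), $\|av_s\|_2\le C_\tau/\Lambda$. Thus (7) gives $\|v_s-\Pi v_s\|_4\le C_\tau/\Lambda$, while $\|v_s\|_4\le C\Lambda^{-1/2}$. Replacing $v_s$ by $\Pi v_s$ therefore changes $\|\sigma_s\|_2^2$ by at most $C_\tau\Lambda^{-5/2}$.

The function $\Pi v_s$ is admissible and is annihilated by $a$. The inequality $\mathcal J(v)\le\mathcal J(\Pi v_s)$ now gives

$$\tau\|\sigma\|_2^2\le C\tau^{3/2}\Lambda^{-2}+C_\tau\Lambda^{-5/2}.$$

Choosing $\tau$ small and then $\Lambda$ large contradicts (22). ∎

## 4. Summary and discussion

We have determined how a binary BEC with a quartic trap on one component separates as $\Omega\to1$.

| Inter-species coupling | Quartic trap | Second component |
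|---|---|---|
| $g_{12}>0$ | Any $\kappa>0$ | Ring around a hole with squared radius and winding number $n+O(n^{2/3})$ |
| $-g_2<g_{12}<0$ | Small $\kappa$ | Bound fraction close to $\lvert g_{12}\rvert/g_2$, with a vortex-filled halo |
| $g_{12}<-g_2$ | Small $\kappa$ | Completely bound |

The last two rows concern ground states and assume $g_{12}^2<g_1g_2$.

For repulsion, the separation seen in [2] thus needs no condition on the couplings. An almost empty gap also opens between the components. The core density falls below $\varepsilon$ by radius $CL^{1/3}$, whereas the ring begins near $\sqrt{3L/\ln L}$.

For attraction, Theorem 2(b) compares the densities without coarse-graining, so the two bound components share their density pattern down to the vortex scale. The attractive example of [2] has $|g_{12}|/g_2=0.4$, on the halo side of the weak-trap threshold. Equal couplings $g_1=g_2$ force $\theta<1$, so unequal intra-species repulsion is not needed for a halo, although the core may carry vortices of its own.

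The results are asymptotic statements within mean-field theory. We have not evaluated the constants, and we do not claim that Eq. (1) is quantitatively accurate at the frequencies simulated in [2]. We have established the density of vortices in the ring and the halo, but not their triangular order. Extending the crystallization theorem of [9] to these states remains open.
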